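\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks = true, citecolor = black]{hyperref}

\title{On Lipschitz Graphs and the Distance Sets of Self-Similar Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\Id}{\operatorname{Id}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\begin{abstract} We give a short, elementary proof of Orponen's theorem that the distances spanned by a planar self-similar set of positive length form a set of Hausdorff dimension one.
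\end{abstract}

\maketitle

\section{Introduction}

The \emph{distance set problem} of K. Falconer \cite{Fa} asks how the Hausdorff dimension of a set $B \subset \R^{2}$, denoted by $\dim B$, controls the size of
\begin{displaymath} D(B) = \{|x - y| : x,y \in B\}. \end{displaymath}
According to a recent preprint of OpenAI \cite{OA}, see also \cite{BIY}, the set $D(B)$ has positive length whenever $B$ is compact and $\dim B > 1$. That statement does not cover the critical dimension one. The subject of this paper is the following theorem of T. Orponen \cite{Or}, which does so for self-similar sets.

\begin{thm}\label{main} If a self-similar set $K \subset \R^{2}$ satisfies $\calH^{1}(K) > 0$, then $\dim D(K) = 1$.
\end{thm}

Arbitrary overlaps, rotations and reflections are allowed. Let us review the earlier proofs. The one in \cite{Or} distinguishes two cases. Irrational rotations are handled by a theorem of M. Hochman and P. Shmerkin \cite{HS} on $C^{1}$-images, proved with local entropy averages. Rational rotations are handled by passing to separated and then to rotation-free subsystems, and applying Marstrand's projection theorem and a theorem of Besicovitch and Miller. B. B\'ar\'any \cite{Ba} weakened the hypothesis to $\dim K \geq 1$. He keeps both cases, and treats the second with Hochman's theorem \cite{Ho} on exceptional projections. Theorem \ref{main} also follows from the much more general work of Shmerkin \cite{Sh} and of Shmerkin and H. Wang \cite{SW} on sets with equal Hausdorff and packing dimension.

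The proof below treats all rotations and reflections at once, and it involves no entropy and no approximation by self-similar subsets. It quotes only four textbook facts, which are stated in \S3. The idea is that it suffices to find a large piece of $K$ on a single Lipschitz graph, and that the direction and the Lipschitz constant of the graph are irrelevant.

\begin{proposition}\label{graph} Let $K \subset \R^{2}$ be self-similar, and let $0 < s < \min\{1,\dim K\}$. Then there are a set $G \subset K$ with $\dim G \geq s$, a vector $e \in S^{1}$ and a constant $c > 0$ such that
\begin{equation}\label{cone} |e \cdot (a - b)| \geq c|a - b| \quad \text{for all } a,b \in G. \end{equation}
\end{proposition}

We prove this in \S3. Inequality \eqref{cone} survives, with a smaller constant, when $e$ is replaced by a nearby vector, even by one that depends on $a$ and $b$. In \S4 we find a small, almost unrotated copy of $G$ inside $K$, which is seen from some point $x \in K$ in a direction close to $e$. The distance from $x$ is then bi-Lipschitz on this copy, and Theorem \ref{main} follows.

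\section{Acknowledgements}

The closest precedent of Proposition \ref{graph} is due to B. Davey, S. Ghinassi and B. Wilson \cite{DGW}. They prove it, with bounds on the Lipschitz constant, for one-dimensional self-similar sets satisfying the open set condition, and they too select the direction with an ergodic theorem. Their proof and ours follow the scheme of Y. Peres and Shmerkin \cite{PS}: find many maps with a common linear part, prove a projection estimate at one scale, and iterate along an orbit of the rotation. Peres and Shmerkin attribute the idea of iterating a one-scale estimate to C. G. Moreira. The energy computation in Lemma \ref{oneScale} is R. Kaufman's \cite{Ka}.

The stability of bi-Lipschitz projections under perturbation was exploited by K. F\"assler and Orponen \cite{FO}. Matching a dense set of directions with an open set of good ones, and then zooming in, is the strategy of the rational case in \cite{Or}. The fact that a tangent forces a self-similar set into a line goes back to P. Mattila \cite{Ma}; see \'A. Farkas \cite{Far} for overlapping systems.

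The contribution of this paper is to reduce all of Theorem \ref{main} to Proposition \ref{graph}, and to prove the proposition directly from an arbitrary measure of finite energy on $K$.

\section{Definitions, and the construction of a Lipschitz graph}

\begin{definition}[Self-similar sets] A \emph{similitude} is a map $\psi(x) = r_{\psi}O_{\psi}x + \psi(0)$ on $\R^{2}$, where $0 < r_{\psi} < 1$ and $O_{\psi}$ is orthogonal. We call $r_{\psi}O_{\psi}$ its \emph{linear part}. A non-empty compact set $K$ is \emph{self-similar} if $K = \psi_{1}(K) \cup \ldots \cup \psi_{q}(K)$ for some similitudes $\psi_{1},\ldots,\psi_{q}$, the \emph{generators}.
\end{definition}

After a translation and a dilation, we assume that $0 \in K$ and $d(K) \leq 1$, where $d$ stands for diameter. Let $\Psi$ be the set of finite compositions of generators, let $\rho = \min_{j} r_{\psi_{j}}$, and write
\begin{displaymath} \Psi_{\delta} := \{\psi \in \Psi : \rho\delta < r_{\psi} \leq \delta\}, \qquad 0 < \delta < 1. \end{displaymath}
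Iterating the equation defining $K$, and stopping each composition as soon as its ratio is at most $\delta$, we get
\begin{equation}\label{cover} K = \bigcup_{\psi \in \Psi_{\delta}} \psi(K). \end{equation}

These are the facts we quote; see \cite[Chapter 4]{Fa2} for (i) and (ii), and \cite[Theorem 1.14]{Wa} for (iii).
\begin{itemize}
\item[(i)] (Frostman) If $0 < t < \dim K$, then $K$ carries a Borel probability measure $\mu$ with $\iint |x - y|^{-t} \, d\mu(x) \, d\mu(y) < \infty$.
\item[(ii)] (Mass distribution principle) If a probability measure $\nu$ on $G$ satisfies $\nu(U) \leq Cd(U)^{s}$ for all Borel sets $U$ of small positive diameter, then $\dim G \geq s$.
\item[(iii)] (Birkhoff) If $\tau$ preserves a probability measure and $h$ is integrable, then $\frac{1}{n}\sum_{k = 0}^{n - 1} h \circ \tau^{k}$ converges almost everywhere to a function with the same integral as $h$. Ergodicity is not required.
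\item[(iv)] (Lebesgue) A Lipschitz function on an interval is differentiable almost everywhere.
\end{itemize}

We first work at a single scale. Let $\sigma$ be the uniform probability measure on $S^{1}$.

\begin{lemma}\label{oneScale} Let $0 < s < \min\{1,\dim K\}$. There are $r \in (0,1)$, an orthogonal map $O$ and a finite non-empty set $T$ with $T + rO(K) \subset K$ such that the following holds. For $e \in S^{1}$, let $T_{e}$ be a largest subset of $T$ in which distinct points $u,v$ satisfy $|e \cdot (u - v)| \geq 2r$, and let $N(e) = \card T_{e}$. Then
\begin{displaymath} \int \log N(e) \, d\sigma(e) > s\log(1/r). \end{displaymath}
\end{lemma}

Note that $1 \leq N \leq \card T$, and that $N$ is measurable, since the sets $\{N \geq n\}$ are closed.

\begin{proof} Fix $t$ with $s < t < \min\{1,\dim K\}$, and take $\mu$ from (i). Let $\delta > 0$ be small. The constants implicit in $\lesssim$ will not depend on $\delta$.

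Each $\psi \in \Psi_{\delta}$ is a composition of at most $m \lesssim \log(1/\delta)$ generators. In complex notation, the linear part of $\psi_{j}$ is $z \mapsto \lambda_{j}z$ or $z \mapsto \lambda_{j}\bar{z}$. Hence the linear part of $\psi$ is $z \mapsto \lambda z$ or $z \mapsto \lambda\bar{z}$, where $\lambda$ is a monomial of degree at most $m$ in the $2q$ numbers $\lambda_{j},\bar{\lambda}_{j}$. So at most $M := 2(m + 1)^{2q}$ linear parts occur in $\Psi_{\delta}$. Group the sets in \eqref{cover} by linear part. The union of some group has the form
\begin{displaymath} F = T + rO(K) \subset K, \quad \text{with } T \text{ finite, } r \leq \delta \text{ and } \mu(F) \geq 1/M. \end{displaymath}

Let $e \in S^{1}$. Every point of $F$ is within distance $r$ of $T$. So, by the maximality of $T_{e}$, the strips $\{x : |e \cdot (x - u)| \leq 3r\}$, $u \in T_{e}$, cover $F$. Split $F$ into $N(e)$ disjoint Borel sets $F_{i}$, each contained in one strip. By the Cauchy--Schwarz inequality,
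\begin{displaymath} \frac{1}{M^{2}N(e)} \leq \sum_{i} \mu(F_{i})^{2} \leq \iint \frac{(6r)^{t}}{|e \cdot (x - y)|^{t}} \, d\mu(x) \, d\mu(y). \end{displaymath}
Since $t < 1$, we have $\int |e \cdot z|^{-t} \, d\sigma(e) = C_{t}|z|^{-t}$ with $C_{t} < \infty$. Integrating in $e$ therefore gives
\begin{displaymath} \int \frac{d\sigma(e)}{N(e)} \lesssim M^{2}r^{t} \lesssim (\log(1/r))^{4q}\,r^{t}. \end{displaymath}
As $r \leq \delta$ and $t > s$, the integral is less than $r^{s}$ when $\delta$ is small enough. By Jensen's inequality, $\int \log N \, d\sigma \geq -\log \int N^{-1} \, d\sigma > s\log(1/r)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{graph}] Take $r,O,T$ from the lemma, and write $A = rO$. The map $O^{-1}$ preserves $\sigma$. By (iii) with $h = \log N$, there is $e \in S^{1}$ such that the vectors $e_{k} := O^{-k}e$ satisfy
\begin{equation}\label{growth} N(e_{0}) \cdots N(e_{n - 1}) \geq r^{-sn} \quad \text{for all large } n. \end{equation}
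Since $K$ is closed, $0 \in K$ and $T + A(K) \subset K$, every series $\sum_{k \geq 0} A^{k}u_{k}$ with \emph{digits} $u_{k} \in T$ converges to a point of $K$. Define
\begin{displaymath} G := \Big\{\sum_{k \geq 0} A^{k}u_{k} : u_{k} \in T_{e_{k}} \text{ for all } k \geq 0\Big\} \subset K. \end{displaymath}

Suppose that $a,b \in G$ are given by such digit sequences $(u_{j})$ and $(v_{j})$, which first differ at the index $k$. Then $a - b = A^{k}z$, where $z \in K - K$ and $z - (u_{k} - v_{k}) \in A(K - K)$. Thus $|z| \leq 1$ and $|e_{k} \cdot z| \geq 2r - r = r$, so
\begin{equation}\label{sep} |e \cdot (a - b)| = r^{k}|e_{k} \cdot z| \geq r^{k + 1} \geq r|a - b|. \end{equation}
This proves \eqref{cone} with $c = r$.

Choose the digits $u_{k} \in T_{e_{k}}$ independently and uniformly, and let $\nu$ be the distribution of the resulting point of $G$. If $r^{n + 1} \leq d(U) < r^{n}$, then \eqref{sep} shows that all points of $G \cap U$ have the same digits $u_{0},\ldots,u_{n - 1}$. For large $n$, \eqref{growth} now gives $\nu(U) \leq r^{sn} \leq r^{-s}d(U)^{s}$. Hence $\dim G \geq s$ by (ii).
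\end{proof}

\section{From the Lipschitz graph to distances}

\begin{lemma}\label{directions} If $\calH^{1}(K) > 0$, then $K$ lies on a line, or the set
\begin{displaymath} S(K) := \left\{\frac{y - x}{|y - x|} : x,y \in K, \: x \neq y\right\} \end{displaymath}
is dense in $S^{1}$.
\end{lemma}

\begin{proof} Suppose that $S(K)$ misses an open arc, and rotate so that the arc contains $(0,1)$. Then the chords of $K$ have bounded slopes, so $K = \{(t,f(t)) : t \in E\}$ for a compact set $E \subset \R$ and a Lipschitz function $f$. Extend $f$ to a Lipschitz function on $\R$. Since $K$ is a Lipschitz image of $E$, the set $E$ has positive length. By (iv), the graph of $f$ has a tangent line at some point $y \in K$.

By \eqref{cover}, for each $\delta$ there is $\psi \in \Psi_{\delta}$ with $y \in \psi(K)$. The set $\psi(K) \subset K \cap B(y,\delta)$ lies in a strip of width $o(\delta)$ around the tangent as $\delta \to 0$. Applying $\psi^{-1}$, which expands by at most $(\rho\delta)^{-1}$, we see that $K$ fits in arbitrarily thin strips. So any three points of $K$ are collinear.
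\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] If $K$ lies on a line, the distances from an extreme point of $K$ form an isometric copy of $K$, and we are done. So assume that $S(K)$ is dense. Fix $s \in (0,1)$, and take $G,e,c$ from Proposition \ref{graph}. Choose $x,y \in K$ with
\begin{displaymath} \ell := |y - x| > 0 \quad \text{and} \quad |(y - x)/\ell - e| \leq c/4. \end{displaymath}
By \eqref{cover}, there is $\varphi \in \Psi$ with $\varphi(K) \subset B(y,c\ell/4)$. Since the orthogonal group is compact, some iterate $\psi = \varphi^{n}$, $n \geq 1$, satisfies $\|O_{\psi} - \Id\| \leq c/4$. Also, $\psi(K) \subset \varphi(K) \subset B(y,c\ell/4)$.

Put $g(a) := |\psi(a) - x|$, so that $g(G) \subset D(K) \subset [0,1]$. For $a,b \in G$,
\begin{displaymath} g(a)^{2} - g(b)^{2} = 2\ell r_{\psi} \, w \cdot O_{\psi}(a - b), \quad \text{where } w := \frac{1}{\ell}\left(\frac{\psi(a) + \psi(b)}{2} - x\right). \end{displaymath}
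Our three choices give
\begin{displaymath} |w - O_{\psi}e| \leq \left|w - \frac{y - x}{\ell}\right| + \left|\frac{y - x}{\ell} - e\right| + |e - O_{\psi}e| \leq \frac{3c}{4}. \end{displaymath}
Hence, by \eqref{cone},
\begin{displaymath} |w \cdot O_{\psi}(a - b)| \geq |e \cdot (a - b)| - \frac{3c}{4}|a - b| \geq \frac{c}{4}|a - b|. \end{displaymath}
As $g(a) + g(b) \leq 2$, we obtain $|g(a) - g(b)| \geq (c\ell r_{\psi}/4)|a - b|$. Thus $g|_{G}$ has a Lipschitz inverse, and $\dim D(K) \geq \dim G \geq s$. Letting $s \to 1$ finishes the proof.
\end{proof}

The two remarks below are not needed for Theorem \ref{main}. They show that the same argument recovers two further results from \cite{HS} and \cite{Ba}.

\begin{remark}[Irrational rotations] Assume that $O_{\psi_{1}}$ is a rotation by an irrational multiple of $\pi$, with no hypothesis on the size of $K$. Let $g$ be a real $C^{1}$-function near $K$ with $\nabla g(y) \neq 0$ for some $y \in K$. Then $\dim g(K) = \min\{1,\dim K\}$. This is the result of \cite{HS} on which \cite{Or} relies.

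To see this, normalise $|\nabla g(y)| = 1$, and take $G,e,c$ from Proposition \ref{graph}. Choose a ball $B$ around $y$ on which $|\nabla g - \nabla g(y)| \leq c/4$, and $\varphi \in \Psi$ with $\varphi(K) \subset B$. For a suitable $n$, the map $\psi = \varphi \circ \psi_{1}^{n}$ satisfies $|O_{\psi}e - \nabla g(y)| \leq c/4$. The mean value theorem and \eqref{cone} give $|g(\psi(a)) - g(\psi(b))| \geq (cr_{\psi}/2)|a - b|$ on $G$. So $\dim g(K) \geq s$ for every $s < \min\{1,\dim K\}$, and the upper bound is clear.
\end{remark}

\begin{remark}[The hypothesis $\dim K \geq 1$] To obtain B\'ar\'any's form of Theorem \ref{main}, we only have to prove Lemma \ref{directions} for $\dim K \geq 1$. Define $f$ and $E$ as in that proof, so that $\dim E = 1$. For every $n \geq 2$, there is an interval $[t_{n},t_{n} + \ell_{n}]$ with $0 < \ell_{n} \leq 1$, all of whose $n$ equal closed parts meet $E$. Otherwise $E$ could be covered by $(n - 1)^{k}$ intervals of length $n^{-k}$ for every $k$, forcing $\dim E < 1$.

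By the Arzel\`a--Ascoli theorem, a subsequence of $f_{n}(t) := (f(t_{n} + \ell_{n}t) - f(t_{n}))/\ell_{n}$ converges uniformly on $[0,1]$ to a Lipschitz function. The limit is differentiable at some $p \in (0,1)$. So, given $\varepsilon > 0$, there are $h > 0$ and $n > 1/h$ such that $f_{n}$ is within $\varepsilon h$ of an affine function on $[p - 2h,p + 2h] \subset [0,1]$. Put $\delta = \ell_{n}h$. The first coordinate of some $y \in K$ is within $\ell_{n}/n < \delta$ of $t_{n} + \ell_{n}p$, so $K \cap B(y,\delta)$ lies in a strip of width $2\varepsilon\delta$. As before, $K$ then lies in a strip of width $2\varepsilon/\rho$. Since $\varepsilon$ is arbitrary, $K$ lies on a line.
\end{remark}

\section{Open problems}

\begin{itemize}
\item[(i)] The bound $\dim D(K) \geq \dim K$ for $\dim K < 1$ follows from \cite{Ba}. Does it have an equally elementary proof? Lemma \ref{directions} fails in this range.
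\item[(ii)] Can the argument be adapted to $\R^{d}$, $d \geq 3$? There the number of linear parts in $\Psi_{\delta}$ may grow like a power of $1/\delta$.
\end{itemize}

\end{document}
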